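\documentclass[11pt]{amsart}
\usepackage{times,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\BHH}{{\mathbf H}^{n+1}}
\newcommand{\SI}{S^n_{\infty}}
\newcommand{\PI}{\partial_{\infty}}
\newcommand{\BR}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[CMC Foliations of Hyperbolic Space]{Constant Mean Curvature Foliations of Hyperbolic Space by the Second Derivative Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Coskunuzer's two theorems on foliations of $\BHH$ by constant mean curvature hypersurfaces with a common asymptotic boundary $\Gamma$. For star-shaped $\Gamma$, the foliation follows by calculus from the existence of the individual leaves. When $\Gamma$ bounds only one hypersurface of each mean curvature $H\in(-1,1)$, we construct all the leaves at once as the level sets of a Lipschitz function. Neither proof uses any smoothness of $\Gamma$.
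\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the constant mean curvature (CMC) hypersurfaces of $\BHH$ that span a fixed closed hypersurface $\Gamma$ of the sphere at infinity $\SI$, and the conditions under which they form a foliation. The existence of such hypersurfaces is due to Anderson \cite{An} for mean curvature $H=0$, and to Tonegawa \cite{To} and Alencar and Rosenberg \cite{AR} for $|H|<1$. For star-shaped $\Gamma$, uniqueness was proved by Hardt and Lin \cite{HL} when $H=0$, and by Guan and Spruck \cite{GS} in general.

Chopp and Velling \cite{CV} found numerical evidence that these hypersurfaces sweep out a foliation as $H$ varies. Coskunuzer proved this for boundaries of star-shaped $C^{1,1}$ domains \cite[Theorem 3.3]{Co}, and for $C^{2,\alpha}$ submanifolds that bound a unique CMC hypersurface for each $H$ \cite[Theorem 4.2]{Co}. We reprove both results, without the smoothness assumptions.

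\vspace{0.3cm}

\noindent\textbf{Theorem \ref{star}.} If $\Gamma\subset\SI$ is star-shaped, then $\BHH$ is foliated by smooth hypersurfaces $\Sigma_H$, $-1<H<1$, where $\Sigma_H$ has constant mean curvature $H$ and $\PI\Sigma_H=\Gamma$.

\vspace{0.3cm}

\noindent\textbf{Theorem \ref{general}.} Let $\Gamma$ be a closed codimension-$1$ submanifold of $\SI$ that bounds at most one minimizing $H$-hypersurface for each $H\in(-1,1)$. Then it bounds exactly one, $\Sigma_H$, and the family $\{\Sigma_H\}$ foliates $\BHH$. In particular, if $\Gamma$ bounds a unique CMC hypersurface for each $H\in(-1,1)$, then these hypersurfaces foliate $\BHH$.

\vspace{0.3cm}

The proofs in \cite{Co} rule out a gap between the leaves by extracting a limit of minimizing currents. They show that the leaves fill $\BHH$ by extracting another limit, with $H=1$. They rely on Tonegawa's regularity theorem at infinity, and on an extension of Simon's maximum principle for singular hypersurfaces. We use none of these tools.

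For Theorem \ref{star} we start, as \cite{Co} does, from the hypersurfaces of Guan and Spruck. We need only their existence as radial graphs, for each $H$ separately, with no estimates and no uniqueness. The proof consists of three applications of the second derivative test. The first is the dilation argument of \cite{HL} and \cite{Co}, written for graphs. The other two, which use Hopf's exponential perturbation and the usual spherical caps, replace the two limit constructions.

For Theorem \ref{general} we never compare two leaves. If the leaves are the level sets $\{u=H\}$ of a function, then formally
\[
\dv\frac{\nabla u}{|\nabla u|}=nu .
\]
We obtain such a $u$ as a limit of solutions of the capillary equation. Its level sets are automatically disjoint and fill $\BHH$.

The ingredients of this construction are known from other problems. The capillary regularization comes from Schoen and Yau \cite{SY}, and Eichmair \cite{Ei} applied it to Plateau problems. The closest precedent is the work of Zhao \cite{Zh}, who studies the analogous limit function for the Jang equation and finds surfaces of constant expansion in its level sets. Functions with minimizing sublevel sets were used by Barozzi \cite{Ba}, and were obtained by elliptic regularization by Huisken and Ilmanen \cite{HI}. Our gradient bound rests on the Jacobi equation of a graph, as in Korevaar \cite{Ko}.

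Section 2 collects the definitions and the facts we quote. Sections 3 and 4, which are independent of each other, prove the two theorems. Section 5 contains two further remarks.

\section{Preliminaries}

Throughout, $\SI\setminus\Gamma$ is the disjoint union of two nonempty open sets $\Omega^-$ and $\Omega^+$, each with boundary $\Gamma$. Nothing else about the submanifold $\Gamma$ is used in the general case. A hypersurface asymptotic to $\Gamma$ is oriented by the unit normal $\nu$ pointing to the side of $\Omega^+$, and its mean curvature is $\frac1n\dv\nu$. The opposite convention only replaces $H$ by $-H$.

\begin{defn}
The family $\{\Sigma_H\}$ \emph{foliates} $\BHH$ if there is a continuous function $u:\BHH\to(-1,1)$ with $\Sigma_H=u^{-1}(H)$ for all $H$.
\end{defn}

Thus the leaves are disjoint, have no gaps between them, and fill $\BHH$. These are the properties established in \cite{Co}. We will also obtain foliation charts wherever the leaves are smooth.

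Our comparison arguments use only the following form of the maximum principle.

\begin{lem}[Second Derivative Test]\label{test}
Let $Qf=a^{ij}(x,Df)f_{ij}+a(x,Df)$, with $(a^{ij})$ positive definite. If $f,g$ are $C^2$ and $f-g$ has an interior local maximum at $p$, then $Qf(p)\le Qg(p)$.
\end{lem}

\begin{proof}
At $p$ we have $Df=Dg$ and $D^2f\le D^2g$.
\end{proof}

In the upper half-space model, let $S_+$ be the open upper unit hemisphere. The \emph{radial graph} of $v:S_+\to\BR$ is $\{e^{v(z)}z:z\in S_+\}$. As in \cite{Co}, $\Gamma$ is \emph{star-shaped} if, in a suitable such model, it lies in $\BR^n\setminus\{0\}$ and meets each ray from $0$ exactly once. Then $\Gamma=\{e^{\varphi(z)}z:z\in\partial S_+\}$ with $\varphi$ continuous, and we let $\Omega^-$ be the side containing $0$.

Section 3 uses the following existence theorem of Guan and Spruck. For continuous $\varphi$, see \cite[Theorem 1.4]{DS} or \cite[Theorem 4]{DLR}.

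\begin{thm}[\cite{GS}]\label{exist}
For each $\varphi\in C^0(\partial S_+)$ and each $H\in(-1,1)$, there is $v_H\in C^\infty(S_+)\cap C^0(\overline{S_+})$, equal to $\varphi$ on $\partial S_+$, whose radial graph has constant mean curvature $H$.
\end{thm}

The rest of this section is needed only for the general case. We write $|E|$ for the volume of $E\subset\BHH$, and $P(E;B)=\int_B|D1_E|$ for its perimeter in $B$; see \cite{Ma}. By $\partial E$ we mean the set of points all of whose neighborhoods meet both $E$ and its complement in positive volume.

\begin{defn}
A set $E$ of locally finite perimeter is \emph{$H$-minimizing} if
\[
P(E;B)-nH|E\cap B|\le P(F;B)-nH|F\cap B|
\]
whenever $B$ is an open ball and $F$ agrees with $E$ outside a compact subset of $B$. Then $\partial E$ is a \emph{minimizing $H$-hypersurface}. It is \emph{bounded by $\Gamma$} if $\PI(\partial E)=\Gamma$, with $1_E=1$ near each point of $\Omega^-$ and $1_E=0$ near each point of $\Omega^+$.
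\end{defn}

By interior regularity theory (see \cite{To}, \cite{AR}), outside a closed set of dimension at most $n-7$ such a boundary is a smooth hypersurface of mean curvature $H$ with $E$ on one side. As in \cite{Co}, minimizing $H$-hypersurfaces count as CMC hypersurfaces even when this singular set is nonempty. If $E\subset E'$ are $H$-minimizing and have the same nonempty boundary, then $D1_E=D1_{E'}$, and so $E=E'$ almost everywhere.

Finally, we recall the standard density bound, with its proof.

\begin{lem}\label{density}
There are $c,\rho_0>0$, depending only on $n$, with the following property. If $E$ is $H$-minimizing, $|H|<1$, and $p$ is an interior point of $E$, then $|E\cap B_\rho(p)|\ge c\rho^{n+1}$ for all $\rho\le\rho_0$.
\end{lem}

\begin{proof}
Let $m(\rho)=|E\cap B_\rho(p)|>0$. Comparison with $E\setminus B_\rho(p)$ gives $P(E;B_\rho(p))\le m'+nm$ for almost every $\rho$. By the isoperimetric inequality, with constant $\gamma=\gamma(n)>0$,
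\[
\gamma\, m^{n/(n+1)}\le P(E\cap B_\rho(p);\BHH)\le 2m'+nm .
\]
For $\rho\le\rho_0(n)$, the term $nm$ is at most half of the left side. Hence $(m^{1/(n+1)})'\ge\gamma/(4n+4)$, and we integrate.
\end{proof}

\section{The Foliation for a Star-Shaped Boundary}

\begin{thm}\label{star}
If $\Gamma\subset\SI$ is star-shaped, then $\BHH$ is foliated by smooth hypersurfaces $\Sigma_H$, $-1<H<1$, where $\Sigma_H$ has constant mean curvature $H$ and $\PI\Sigma_H=\Gamma$.
\end{thm}

\begin{proof}
For each $H$, choose $v_H$ as in Theorem \ref{exist}, and let $\Sigma_H$ be its radial graph. The radial graph of a function $v$ has mean curvature
\[
M[v]=-\frac{z_{n+1}^{\,n+1}}{n}\,\dv_{S^n}\frac{z_{n+1}^{-n}\,\nabla v}{\sqrt{1+|\nabla v|^2}} .
\]
In the coordinates $z_1,\dots,z_n$, Lemma \ref{test} applies to $-M$. Thus
\begin{equation}\label{touch}
M[v]\ge M[w]\quad\text{at any maximum point of $v-w$ in $S_+$.}
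\end{equation}

\noindent\textbf{Step 1:} \emph{If $H<H'$, then $v_H<v_{H'}$ in $S_+$.}

The difference $v_H-v_{H'}$ vanishes on $\partial S_+$, and by \eqref{touch} it has no maximum point in $S_+$.

\medskip
\noindent\textbf{Step 2:} \emph{$v_{H'}\to v_H$ uniformly as $H'\to H$.}

Fix $\eta>0$ and $-1<H_1<H<H_2<1$. The set $K=\{v_{H_2}-v_{H_1}\ge\eta\}$ is a compact subset of $S_+$. The linearization of $-M$ at $v_H$ is an elliptic operator $\mathcal L=a^{ij}\partial_{ij}+b^i\partial_i$. For large $\lambda$, the function $\psi=e^{\lambda z_1}$ satisfies $\mathcal L\psi=(a^{11}\lambda^2+b^1\lambda)\psi>0$ on $K$. So we can choose $s>0$ small, and then $\delta>0$ small, such that $s\psi<\eta$ on $\overline{S_+}$ and
\[
M[v_H-s\psi]>H+\delta,\qquad M[v_H+s\psi]<H-\delta\qquad\text{on }K.
\]
Let $H'\in(H_1,H_2)$ with $|H'-H|<\delta$. By \eqref{touch}, neither of the functions
\[
v_{H'}-(v_H-s\psi),\qquad (v_H+s\psi)-v_{H'}
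\]
attains its maximum over $\overline{S_+}$ in $K$. Outside $K$, both are less than $2\eta$ by Step 1. Hence $|v_{H'}-v_H|<2\eta$ everywhere.

\medskip
\noindent\textbf{Step 3:} \emph{For each $z\in S_+$, $v_H(z)\to\pm\infty$ as $H\to\pm1$.}

For $h\in\BR$, let $c_h(z)=\arsinh(hz_{n+1})$. Its radial graph lies on the Euclidean sphere with center $(0,h)$ and radius $\sqrt{1+h^2}$, so $M[c_h]=h/\sqrt{1+h^2}<1$. Once $H$ exceeds this number, \eqref{touch} forces $c_h-v_H$ to attain its maximum on $\partial S_+$, and therefore $v_H\ge c_h+\min\varphi$. Since $c_h(z)\to\infty$ as $h\to\infty$, this proves the claim for $H\to1$. The case $H\to-1$ is symmetric.

\medskip
By the three steps and the intermediate value theorem, $(z,H)\mapsto e^{v_H(z)}z$ is a continuous bijection from $S_+\times(-1,1)$ onto $\BHH$. It is a homeomorphism by invariance of domain, and it carries $S_+\times\{H\}$ onto $\Sigma_H$.
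\end{proof}

\section{The Foliation in the General Case}

In this section, all derivatives refer to the hyperbolic metric. Fix $o\in\BHH$, let $r$ be the distance from $o$, and let $B_k=\{r<k\}$ for integers $k\ge2$. Choose smooth functions $\beta_k:\SI\to[-1,1]$ equal to $\pm1$ at the points of $\Omega^\pm$ whose spherical distance from $\Gamma$ is at least $1/k$. Extend them to $\BHH\setminus\{o\}$ to be constant along the rays from $o$. Put
\[
\eps=\eps_k=e^{-3k},\qquad Q_kf=\dv\frac{\nabla f}{\sqrt{\eps^2+|\nabla f|^2}} .
\]
Lemma \ref{test} applies to $Q_k$.

\begin{lem}\label{approx}
There is $u_k\in C^\infty(\overline{B_k})$ with $Q_ku_k=nu_k$ in $B_k$ and $u_k=\beta_k$ on $\partial B_k$. It satisfies $|u_k|\le1$ and
\begin{equation}\label{grad}
\bigl(\eps^2+|\nabla u_k|^2\bigr)^{-1/2}\ge1-\frac{16}{k}-\frac{r^2}{k^2}.
\end{equation}
\end{lem}

\begin{proof}
Let $u$ be a smooth solution with boundary values $t\beta_k$, where $0\le t\le1$. At an interior maximum $nu=Q_ku\le0$, and at an interior minimum $nu\ge0$. Hence $|u|\le1$.

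\medskip
\noindent\textbf{Step 1:} \emph{The interior gradient bound.}

Put
\[
W=\sqrt{\eps^2+|\nabla u|^2},\qquad w=1/W,\qquad X=w\nabla u,\qquad A=I-X\otimes X .
\]
Then $0<A\le I$, $\dv X=nu$, $\nabla W=(\nabla^2u)X$ and $\nabla X=wA\nabla^2u$. In particular, $\nabla_XX=-WA\nabla w$ and $\tr\bigl((\nabla X)^2\bigr)=w^2|A^{1/2}(\nabla^2u)A^{1/2}|^2\ge0$. Consider the elliptic operator
\[
Lf=w\dv(WA\nabla f)=\tr(A\nabla^2f)-nu\langle X,\nabla f\rangle .
\]
Commuting derivatives and using $\Ric=-n$, we get
\begin{align*}
-WLw=\dv(\nabla_XX)&=X(\dv X)+\tr\bigl((\nabla X)^2\bigr)+\Ric(X,X)\\
&\ge n|X|^2(W-1).
\end{align*}
Where $w<1$, we have $|X|^2=1-\eps^2w^2\ge\frac12$. Therefore
\begin{equation}\label{jacobi}
Lw\le\tfrac n2(w-1)<0\qquad\text{wherever }w<1 .
\end{equation}
Also, since $r^2$ is convex and $r\coth r\le1+r$,
\[
L(r^2)\le\Delta(r^2)+2nr=2+2nr\coth r+2nr\le8nk .
\]
Let $p$ be a minimum point of $f=w+r^2/k^2$ on $\overline{B_k}$. If $f(p)<1$, then $p$ is an interior point and $w(p)<1$, so
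\[
0\le Lf(p)\le\tfrac n2\bigl(w(p)-1\bigr)+8n/k .
\]
In either case $f(p)\ge1-16/k$, which is \eqref{grad}.

\medskip
\noindent\textbf{Step 2:} \emph{Existence.}

On the shell $k-1\le r\le k$, let $f_\pm=t\beta_k\pm\lambda(k-r)$. As $\lambda\to\infty$, $f_\pm/\lambda\to\pm(k-r)$ in $C^2$, so $Q_kf_\pm\to\mp\Delta r=\mp n\coth r$ uniformly. Since $\coth r>1$, some $\lambda\ge2$ independent of $t$ gives
\[
Q_kf_+<-n\le Q_ku\le n<Q_kf_- .
\]
We have $f_-\le u\le f_+$ on the boundary of the shell, and hence on the whole shell by Lemma \ref{test}. This bounds $|\nabla u|$ on $\partial B_k$. By \eqref{jacobi}, $w$ has no interior minimum with value less than $1$. So $u$ is bounded in $C^1(\overline{B_k})$, independently of $t$.

We now apply the continuity method. The set of $t\in[0,1]$ for which a solution exists contains $0$, with $u=0$. It is open, because the linearization of $Q_ku-nu$ is elliptic with zeroth order coefficient $-n<0$. It is closed, because for a quasilinear elliptic Dirichlet problem with smooth data, a $C^1$ bound implies a $C^{2,\alpha}$ bound, and $C^{2,\alpha}$ solutions are smooth \cite[Theorems 13.7, 6.6 and 6.19]{GT}. So it contains $t=1$.
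\end{proof}

By \eqref{grad} and the Arzel\`a--Ascoli theorem, a subsequence of the $u_k$ converges locally uniformly to a $1$-Lipschitz function $u:\BHH\to[-1,1]$. From now on $u$ denotes this limit, and $k\to\infty$ along this subsequence.

\begin{lem}\label{infinity}
We have $|u|<1$, and $u$ tends to $\pm1$ at every point of $\Omega^\pm$.
\end{lem}

\begin{proof}
Let $C\subset\Omega^+$ be a closed round disk. Let $d$ be the signed distance from the geodesic hyperplane spanning $\partial C$, positive on the side of $C$, and put $b=\tanh d$. Since $\Delta d=nb$,
\[
Q_kb=g'(d)+ng(d)\,b,\qquad\text{where}\quad g(s)=(1+\eps^2\cosh^4s)^{-1/2}.
\]
On $B_k$, both $1-g(d)$ and $|g'(d)|$ are at most $2\eps^2\cosh^4d=O(e^{-2k})$. So $Q_kb=nb+o(1)$ uniformly on $B_k$. By Lemma \ref{test}, $b-u_k\le o(1)$ at any interior maximum of $b-u_k$.

The same bound holds on $\partial B_k$. Indeed, fix a compact neighborhood $C'\subset\Omega^+$ of $C$. In the directions of $C'$ we have $\beta_k=1$ for large $k$, and in the other directions $b\to-1$ uniformly.

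It follows that $u\ge b$. Hence $u>-1$, and $u\to1$ at the interior points of $C$. Every point of $\Omega^+$ is interior to such a disk. The same argument applies to $-u$ and $\Omega^-$.
\end{proof}

\begin{lem}\label{minimize}
For each $H\in(-1,1)$, the sets $\{u<H\}$ and $\{u\le H\}$ are $H$-minimizing.
\end{lem}

\begin{proof}
Let $E$ be one of the two sets, and let $B$ be a ball. Fix $\zeta\in C_c^\infty(\BHH)$ with $\zeta\ge0$ and $\zeta=1$ on $B$. The fields $X_k=\nabla u_k/\sqrt{\eps_k^2+|\nabla u_k|^2}$ satisfy
\[
|X_k|\le1,\qquad\dv X_k=nu_k,\qquad\langle X_k,\nabla u_k\rangle\ge|\nabla u_k|-\eps_k .
\]
We use them as approximate calibrations.

Let $\chi:\BR\to[0,1]$ be smooth and nonincreasing, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. Take $\chi(0)=0$ if $E=\{u<H\}$, and $\chi(0)=1$ if $E=\{u\le H\}$. Put
\[
\delta_k=\Bigl(\eps_k+\sup_{\spt\zeta}|u_k-u|\Bigr)^{1/2},\qquad f_k=\chi\Bigl(\frac{u_k-H}{\delta_k}\Bigr).
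\]
Then $f_k\to1_E$ pointwise on $\spt\zeta$, and $|\nabla f_k|\le-\langle X_k,\nabla f_k\rangle+\delta_k\sup|\chi'|$. Multiply by $\zeta$ and integrate by parts. Since $\dv(\zeta X_k)$ is uniformly bounded, lower semicontinuity of the total variation gives
\[
\int\zeta|D1_E|\le\liminf\int\zeta|\nabla f_k|\le\liminf\int_E\dv(\zeta X_k)<\infty .
\]
In particular, $E$ has locally finite perimeter. If $F$ has locally finite perimeter and agrees with $E$ outside a compact subset of $B$, then
\begin{align*}
\int_E\dv(\zeta X_k)&=\int_F\dv(\zeta X_k)+n\int_B(1_E-1_F)u_k\\
&\le\int\zeta|D1_F|+n\int_B(1_E-1_F)u_k .
\end{align*}
Let $k\to\infty$ and cancel the perimeter outside $B$. As $(1_E-1_F)(u-H)\le0$, we obtain
\[
P(E;B)-P(F;B)\le n\int_B(1_E-1_F)u\le nH\bigl(|E\cap B|-|F\cap B|\bigr).\qedhere
\]
\end{proof}

\begin{thm}\label{general}
Let $\Gamma$ be a closed codimension-$1$ submanifold of $\SI$ that bounds at most one minimizing $H$-hypersurface for each $H\in(-1,1)$. Then it bounds exactly one, $\Sigma_H$, and the family $\{\Sigma_H\}$ foliates $\BHH$. In particular, if $\Gamma$ bounds a unique CMC hypersurface for each $H\in(-1,1)$, then these hypersurfaces foliate $\BHH$.
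\end{thm}

\begin{proof}
Let $E=\{u<H\}$ and $E'=\{u\le H\}$. By Lemma \ref{minimize}, $\partial E$ and $\partial E'$ are minimizing $H$-hypersurfaces, and they lie in $\{u=H\}$. By Lemma \ref{infinity}, $u<H$ near each point of $\Omega^-$ and $u>H$ near each point of $\Omega^+$. So the two hypersurfaces have no limit point in $\Omega^\pm$, and they meet every half-ball centered at a point of $\Gamma=\partial\Omega^-=\partial\Omega^+$. Thus both are bounded by $\Gamma$. By hypothesis they are the same hypersurface $\Sigma_H$, and hence $E=E'$ almost everywhere.

It remains to show that each point $p$ with $u(p)=H$ lies on $\Sigma_H$. Let $\rho\le\rho_0$. Apply Lemma \ref{density} to $\{u<H'\}$ and let $H'\downarrow H$. This gives
\[
|E\cap B_\rho(p)|=|E'\cap B_\rho(p)|\ge c\rho^{n+1}.
\]
Apply it also to the $(-H')$-minimizing set $\{u>H'\}$ and let $H'\uparrow H$. This gives $|B_\rho(p)\setminus E|\ge c\rho^{n+1}$. So $p\in\partial E$.

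Therefore $\Sigma_H=u^{-1}(H)$ for all $H$, where $u:\BHH\to(-1,1)$ is continuous. The last assertion follows because minimizing $H$-hypersurfaces are CMC hypersurfaces.
\end{proof}

\begin{rmk}
Let $p$ be a regular point of $\Sigma_H$; for $n\le6$, every point is regular. As $H'\to H$, the minimizing sets $\{u<H'\}$ converge to $\{u<H\}$ in $L^1_{\rm loc}$. By the De Giorgi--Allard regularity theorem, the nearby leaves are then graphs over $\Sigma_H$ in a fixed neighborhood of $p$. So the nearest point projection to $\Sigma_H$, together with $u$, is a foliation chart at $p$.
\end{rmk}

\section{Final Remarks}

Uniqueness entered the proof of Theorem \ref{general} only to show that $\{u=H\}$ has zero volume. For an arbitrary $\Gamma$, this holds for all but countably many $H$. For those $H$, the level set is again a minimizing $H$-hypersurface bounded by $\Gamma$. Since $u$ is $1$-Lipschitz, any two such leaves satisfy $\operatorname{dist}(\Sigma_H,\Sigma_{H'})\ge|H-H'|$, whether or not they are singular.

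The function $u$ also gives a proof of Theorem \ref{exist}, the one result quoted in Section 3, when $\varphi$ is Lipschitz. This covers every $C^1$ star-shaped $\Gamma$ transverse to the rays. In this case the gauge $|x|e^{-\varphi(x/|x|)}$ of $\Omega^-$ is Lipschitz on $\BR^n$, say with constant $\Lambda$. So the hyperbolic isometries
\[
T(x)=tx+(1-t)a,\qquad 0<t<1,\quad a\in\BR^n,\quad|a|<1/\Lambda,
\]
map $\overline{\Omega^-}$ into $\Omega^-$. For $H<H'$, put $E=T(\{u<H\})$ and $F=\{u<H'\}$. By Lemma \ref{infinity}, $E\setminus F$ is relatively compact in $\BHH$. As in the proof of \cite[Lemma 4.1]{Co}, compare $E$ with $E\cap F$, and $F$ with $E\cup F$, in a large ball. Since $P(E\cap F)+P(E\cup F)\le P(E)+P(F)$ there, adding the two comparisons gives $(H'-H)|E\setminus F|\le0$. As $u$ is continuous and $H<H'$ are arbitrary, $u\circ T\le u$.

Hence $\{u<H\}$ contains, with each of its points, the open Euclidean cone from that point over the disk $\{|a|<1/\Lambda\}$. By Lemma \ref{infinity}, it is bounded in $\BR^{n+1}$ and contains a half-ball about $0$. Its boundary is therefore the radial graph of a bounded, locally Lipschitz function $v_H$. By Lemma \ref{minimize}, $v_H$ is a weak solution of $M[v]=H$, so it is smooth by the De Giorgi--Nash theorem. Its graph accumulates at infinity only on $\Gamma$, so $v_H$ extends continuously by $\varphi$.

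\begin{thebibliography}{DLR}

\bibitem[AR]{AR} H. Alencar and H. Rosenberg, \emph{Some remarks on the existence of hypersurfaces of constant mean curvature with a given boundary, or asymptotic boundary, in hyperbolic space}, Bull. Sci. Math. \textbf{121} (1997), 61--69.

\bibitem[An]{An} M. Anderson, \emph{Complete minimal varieties in hyperbolic space}, Invent. Math. \textbf{69} (1982), 477--494.

\bibitem[Ba]{Ba} E. Barozzi, \emph{The curvature of a set with finite area}, Rend. Lincei Mat. Appl. \textbf{5} (1994), 149--159.

\bibitem[CV]{CV} D. Chopp and J. A. Velling, \emph{Foliations of hyperbolic space by constant mean curvature surfaces sharing ideal boundary}, Experiment. Math. \textbf{12} (2003), 339--350.

\bibitem[Co]{Co} B. Coskunuzer, \emph{Foliations of hyperbolic space by constant mean curvature hypersurfaces}, arXiv:0909.5601.

\bibitem[DLR]{DLR} M. Dajczer, J. H. de Lira and J. Ripoll, \emph{An interior gradient estimate for the mean curvature equation of Killing graphs and applications}, J. Anal. Math. \textbf{129} (2016); arXiv:1206.2900.

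\bibitem[DS]{DS} D. De Silva and J. Spruck, \emph{Rearrangements and radial graphs of constant mean curvature in hyperbolic space}, Calc. Var. Partial Differential Equations \textbf{34} (2009); arXiv:0709.3327.

\bibitem[Ei]{Ei} M. Eichmair, \emph{The Plateau problem for marginally outer trapped surfaces}, J. Differential Geom. \textbf{83} (2009), 551--583.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem[GS]{GS} B. Guan and J. Spruck, \emph{Hypersurfaces of constant mean curvature in hyperbolic space with prescribed asymptotic boundary at infinity}, Amer. J. Math. \textbf{122} (2000), 1039--1060.

\bibitem[HL]{HL} R. Hardt and F.-H. Lin, \emph{Regularity at infinity for area-minimizing hypersurfaces in hyperbolic space}, Invent. Math. \textbf{88} (1987), 217--224.

\bibitem[HI]{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

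\bibitem[Ko]{Ko} N. Korevaar, \emph{An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. \textbf{45} (1986), 81--89.

\bibitem[Ma]{Ma} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. \textbf{79} (1981), 231--260.

\bibitem[To]{To} Y. Tonegawa, \emph{Existence and regularity of constant mean curvature hypersurfaces in hyperbolic space}, Math. Z. \textbf{221} (1996), 591--615.

\bibitem[Zh]{Zh} K.-W. Zhao, \emph{On blowup of regularized solutions to Jang equation and constant expansion surfaces}, arXiv:2112.02490.

\end{thebibliography}

\end{document}
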